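\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{conj}[theo]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\AR}{AR}
\DeclareMathOperator{\md}{md}
\DeclareMathOperator{\diver}{div}

\begin{document}
\title[On the Freeness Defect of Plane Curves]
{On the Freeness Defect of a Plane Curve and the Euler Characteristic of its Complement}
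\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C\subset\PP^2$ be a reduced complex curve, $\nu(C)$ its freeness defect and $U$ its complement. X.~Zhang recently showed that $\nu(C)\leq\chi(U)$ for irreducible $C$, which settles the free/nearly free conjecture of Dimca and Sticlaru.

We give a simpler proof, which turns on whether a minimal Jacobian syzygy has zero divergence. It yields $\nu(C)\leq\chi(U)+b_1(U)$ for every reduced curve.
\end{abstract}
\maketitle

\section{Introduction}

Let $f\in S=\CC[x,y,z]$ be a reduced homogeneous polynomial of degree $d\geq2$, let $C=V(f)\subset\PP^2$, and put $U=\PP^2\setminus C$. The freeness defect $\nu(C)$ measures how far the Jacobian ideal of $f$ is from being saturated (Definition~\ref{defn; defect}). It equals $0$ for free curves and $1$ for nearly free curves. The following conjecture from \cite{DS18a} predicted that this algebraic invariant is small when $C$ is homeomorphic to a sphere.

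\begin{conj}[Dimca--Sticlaru]
\label{conj; DS}
A rational plane curve all of whose singularities are unibranched is free or nearly free.
\end{conj}

Dimca and Sticlaru deduced the cases of even degree and of prime power degree from an inequality of Walther \cite[Theorem~4.3]{Wal17}; see \cite{DS18a}. In \cite{DS18b} they brought in divergence-free syzygies and covered many more cases, including all $d\leq34$. The full conjecture was proved by Zhang \cite{Zha26}, whose main theorem is \eqref{eq; Zhang} below. His is the only earlier proof that we know of. We give a simpler one, which also applies to reducible curves.

\begin{theo}
\label{theo; main}
Every reduced plane curve $C$ of degree $d\geq2$ satisfies
\begin{equation}
\label{eq; main}
\nu(C)\leq\chi(U)+b_1(U).
\end{equation}
In particular, if $C$ is irreducible of geometric genus $g$, with $b_p$ branches at the point $p$, then
\begin{equation}
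\label{eq; Zhang}
\nu(C)\leq\chi(U)=1+2g+\sum_{p\in\Sing C}(b_p-1).
\end{equation}
\end{theo}

The first Betti number $b_1(U)$ cannot be left out of \eqref{eq; main}, since $d$ concurrent lines have $\chi(U)=2-d$. As in \cite{Zha26}, inequality \eqref{eq; Zhang} has the following consequences, the second of which was conjectured in \cite{DS20a}.

\begin{coro}[Zhang]
Conjecture~\ref{conj; DS} holds. An irreducible rational curve with two branches at one point and one branch at every other point has $\nu(C)\leq2$.
\end{coro}

Here is an outline of the argument. Let $\rho$ be a nonzero Jacobian syzygy of minimal degree $r$, and let $K_m(f)$ be the space of divergence-free syzygies of degree $m$. The only difficult case is $0<2r<d$. Like \cite{DS18b} and \cite{Zha26}, we then start from the bound
\[
\nu(C)\leq\chi(U)+\dim K_{q-2}(f)+\dim K_{d-q-2}(f)
\qquad(r\leq q\leq d-r).
\]
The known material behind it occupies \S\ref{sec; syzygies} and \S\ref{sec; monodromy}. We derive the bound directly from logarithmic forms on the Milnor fiber, and we keep a negative term that those papers discard, namely the dimension of a space of logarithmic $2$-forms.

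The new part is the pair of short lemmas in \S\ref{sec; key}. If $\diver\rho\neq0$, then wedging with a logarithmic derivative embeds the relevant $1$-forms into the $2$-forms, so the negative term cancels the error. If $\diver\rho=0$, then the degrees of the homogeneous polynomials killed by $\rho$ form a semigroup. From it we read off a value of $q$ whose error is at most $\dim K_{d-2}(f)\leq b_1(U)$. The two cases are put together in \S\ref{sec; proof}.

This replaces the core of \cite{Zha26}, which consists of Zariski's theorem on eigenvalues of prime power order, the arithmetic estimate $r>3(d-1)/7$ for a counterexample, and two obstruction lemmas excluding certain triples of solutions of $\diver(P\rho)=0$. The pole order spectral sequence is not needed either. Apart from classical results, we quote only the theorem of Dimca and Popescu recalled in \eqref{eq; middle}.

\section{Jacobian Syzygies and the Freeness Defect}
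\label{sec; syzygies}

We regard $\theta=(A_1,A_2,A_3)\in S^3$ as the vector field $A_1\partial_x+A_2\partial_y+A_3\partial_z$, with divergence $\diver\theta=\partial_xA_1+\partial_yA_2+\partial_zA_3$. Put
\[
\AR(f)_m=\{\theta\in S_m^3\mid\theta(f)=0\},\qquad
K_m(f)=\{\theta\in\AR(f)_m\mid\diver\theta=0\}.
\]
Let $r=\md(f)$ be the least $m$ with $\AR(f)_m\neq0$, and fix a nonzero $\rho\in\AR(f)_r$.

\begin{defi}[see {\cite[\S2]{Dim24}}]
\label{defn; defect}
Let $I_f$ be the saturation of the ideal $J_f=(f_x,f_y,f_z)$, and let $N(f)=I_f/J_f$. The freeness defect of $C$ is $\nu(C)=\max_m\dim N(f)_m$.
\end{defi}

The kernel $\cE$ of $(f_x,f_y,f_z)\colon\cO_{\PP^2}^3\to\widetilde{J_f}(d-1)$ is a vector bundle of rank two with $c_1(\cE)=1-d$. Reduction modulo the Euler vector field identifies it with $\Der_{\PP^2}(-\log C)(-1)$; see \cite{DS14}. The cohomology sequence gives $H^0(\cE(m))=\AR(f)_m$ and $H^1(\cE(m))=N(f)_{m+d-1}$. We write
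\[
n_q:=h^1(\cE(q-2))=\dim N(f)_{d+q-3}.
\]
By \cite[Corollary~4.3]{DP16}, $\dim N(f)_m$ attains its maximum at $m=\lfloor(3d-6)/2\rfloor$. (For smooth $C$ this is clear from the Hilbert series $(1+t+\dots+t^{d-2})^3$.) Thus
\begin{equation}
\label{eq; middle}
\nu(C)=n_{\lfloor d/2\rfloor}.
\end{equation}

The next statement is a known consequence of the Bourbaki sequence of $\rho$; compare \cite[\S5]{DS20b} and \cite[\S2]{Zha26}.

\begin{prop}
\label{prop; plateau}
If $r\leq q\leq d-r$, then $\AR(f)_{q-2}=S_{q-r-2}\cdot\rho$ and $n_q=\nu(C)$.
\end{prop}

\begin{proof}
Since $r$ is minimal, the zero scheme $Z$ of the section $\rho$ of $\cE(r)$ contains no curve. Hence there is an exact sequence
\[
0\longrightarrow\cO_{\PP^2}(q-r-2)\xrightarrow{\ \rho\ }\cE(q-2)\longrightarrow\cI_Z(q+r-d-1)\longrightarrow0.
\]
The sheaf on the left has $h^1=h^2=0$, because $q-r-2\geq-2$. The sheaf on the right has $h^0=0$ and $h^1=\operatorname{length}Z$, because $q+r-d-1<0$. This gives the first assertion and shows that $n_q$ is constant on $[r,d-r]$. This interval contains $\lfloor d/2\rfloor$, so \eqref{eq; middle} gives the second.
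\end{proof}

\section{Monodromy and Logarithmic Forms}
\label{sec; monodromy}

We first attach $1$-forms to syzygies. Let $E=x\partial_x+y\partial_y+z\partial_z$ and $\vol=\dd x\wedge\dd y\wedge\dd z$, and let $\iota$ denote contraction. For $\theta\in\AR(f)_m$ put
\[
\sigma=\iota_E\vol,\qquad\omega_\theta=\iota_\theta\sigma=-\iota_E\iota_\theta\vol.
\]
Contracting $\dd f\wedge\iota_\theta\vol=0$ with $E$ gives $\iota_\theta\vol=-\frac1d\frac{\dd f}{f}\wedge\omega_\theta$, so $\omega_\theta$ determines $\theta$. Cartan's formula gives $\dd\omega_\theta=(\diver\theta)\,\sigma-(m+2)\,\iota_\theta\vol$. Therefore
\begin{equation}
\label{eq; Cartan}
\dd\omega_\theta=(\diver\theta)\,\sigma+\frac{m+2}{d}\,\frac{\dd f}{f}\wedge\omega_\theta.
\end{equation}

\begin{lemm}
\label{lemm; b1}
We have $\dim K_{d-2}(f)\leq b_1(U)$.
\end{lemm}

\begin{proof}
For $\theta\in K_{d-2}(f)$, the form $\omega_\theta/f$ has degree $0$ and is killed by $\iota_E$. So it is a regular $1$-form on $U$ with at most simple poles along $C$, and it is closed by \eqref{eq; Cartan}. Suppose that its class in $H^1(U,\CC)$ vanishes. The cohomology of the smooth affine variety $U$ is computed by regular forms \cite{Gro66}, so $\omega_\theta/f=\dd\varphi$ with $\varphi$ regular on $U$. A pole of $\varphi$ along a component of $C$ would give $\dd\varphi$ a pole of order at least two. Hence $\varphi$ is constant and $\theta=0$.
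\end{proof}

Now consider the Milnor fiber $F=\{f=1\}\subset\CC^3$. The form $\sigma|_F$ has no zeros, since $E$ is transverse to $F$, and \eqref{eq; Cartan} restricts to
\begin{equation}
\label{eq; onF}
\dd\omega_\theta=(\diver\theta)\,\sigma\quad\text{on }F.
\end{equation}
The closure of $F$ in $\PP^3$ is the cyclic cover $X=\{t^d=f\}$ of $\PP^2$. It is irreducible because $f$ is reduced. The monodromy $T$ acts on $X$ by multiplying $x,y,z$ by $\zeta=\exp(2\pi i/d)$. Both $X$ and the curve $\{t=0\}\subset X$ are smooth over $\PP^2\setminus\Sing C$. An equivariant resolution, which modifies $X$ only over $\Sing C$, gives a smooth projective surface $Y\supset F$ such that $D=Y\setminus F$ has simple normal crossings. Let $\pi\colon Y\to\PP^2$ be the projection. A subscript $q$ will denote the $\zeta^q$-eigenspace of $T^*$. We set
\[
\cF_q=\bigl(\pi_*\Omega^1_Y(\log D)\bigr)_q,\qquad
H^{i,j}_q=H^j\bigl(Y,\Omega^i_Y(\log D)\bigr)_q,\qquad
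h^{i,j}_q=\dim H^{i,j}_q.
\]
By Deligne \cite[3.2.13, 3.2.14]{Del71}, the spectral sequence
\[
E_1^{i,j}=H^j\bigl(Y,\Omega^i_Y(\log D)\bigr)\Longrightarrow H^{i+j}(F,\CC)
\]
degenerates at $E_1$. In particular, global logarithmic forms are closed.

This way of studying $F$ goes back to Esnault \cite{Esn82}. Part (1) of the next proposition is Walther's inequality \cite[Theorem~4.3]{Wal17} for plane curves. Part (2) is one inclusion in the description of $H^1(F,\CC)$ by syzygies used in \cite[\S3.1]{DS18b}. A single inclusion of sheaves proves both.

\begin{prop}
\label{prop; comparison}
Let $0<q<d$.
\begin{enumerate}
\item We have $n_q\leq h^{1,1}_q$.
\item There is a linear injection $H^{1,0}_q\to K_{q-2}(f)$, $\eta\mapsto\theta$, such that $\eta=\omega_\theta$ on $F$.
\end{enumerate}
\end{prop}

\begin{proof}
We first work over $\PP^2\setminus\Sing C$, where $\pi$ is a cyclic cover branched along a smooth curve. Near the ramification it has the form $(u,v)\mapsto(u^d,v)$, so $\Omega^1_Y(\log D)=\pi^*\Omega^1_{\PP^2}(\log C)$. Moreover $(\pi_*\cO_Y)_q=t^{d-q}\cO_{\PP^2}(q-d)$. The projection formula gives the first of the isomorphisms
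\[
\cF_q\simeq\Omega^1_{\PP^2}(\log C)(q-d)\simeq\Der_{\PP^2}(-\log C)(q-3)=\cE(q-2).
\]
The second, read from right to left, is contraction with the generator $\sigma/f$ of $\Omega^2_{\PP^2}(\log C)(3-d)$. Thus a local section $\theta$ of $\cE(q-2)$ corresponds to $t^{d-q}\omega_\theta/f$, which equals $\omega_\theta$ on $F$.

On the whole of $\PP^2$, the sheaf $\cF_q$ is torsion free and $\cE(q-2)$ is locally free. Since $\Sing C$ is finite, the isomorphism extends to an injection $\cF_q\hookrightarrow\cE(q-2)$ whose cokernel has finite support. Hence $H^1(\cF_q)$ surjects onto $H^1(\cE(q-2))$. It also injects into $H^{1,1}_q$ by the Leray spectral sequence, which proves (1). On global sections we get an injection $H^{1,0}_q\to\AR(f)_{q-2}$. Its image lies in $K_{q-2}(f)$ by \eqref{eq; onF}, because global logarithmic forms are closed.
\end{proof}

\begin{prop}
\label{prop; bound}
For $0<q<d$ we have
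\begin{align}
n_q&\leq\chi(U)+h^{1,0}_q+h^{1,0}_{d-q}-h^{2,0}_q\label{eq; fine}\\
&\leq\chi(U)+\dim K_{q-2}(f)+\dim K_{d-q-2}(f).\label{eq; coarse}
\end{align}
\end{prop}

\begin{proof}
Since $F\to U$ is an unramified cyclic cover, $H^\bullet(F,\CC)_q$ is the cohomology of a local system of rank one on $U$. Its Euler characteristic is therefore $\chi(U)$. It lives in degrees $1$ and $2$, because $F$ is a connected affine surface and $\zeta^q\neq1$. By Deligne's theorem,
\[
\chi(U)=h^{2,0}_q+h^{1,1}_q+h^{0,2}_q-h^{1,0}_q-h^{0,1}_q.
\]
The space $H^1(Y,\cO_Y)_q$ is complex conjugate to $H^0(Y,\Omega^1_Y)_{d-q}\subset H^{1,0}_{d-q}$, so $h^{0,1}_q\leq h^{1,0}_{d-q}$. Both inequalities now follow from Proposition~\ref{prop; comparison}.
\end{proof}

\section{Key Lemmas: the Divergence of the Minimal Syzygy}
\label{sec; key}

When $\diver\rho\neq0$, the last term of \eqref{eq; fine} absorbs $h^{1,0}_q$. Note that $r\geq1$ in this case.

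\begin{lemm}
\label{lemm; absorb}
If $\diver\rho\neq0$ and $r\leq q\leq d-r$, then $h^{1,0}_q\leq h^{2,0}_q$.
\end{lemm}

\begin{proof}
By Propositions~\ref{prop; comparison}(2) and~\ref{prop; plateau}, each $\eta\in H^{1,0}_q$ equals $P\omega_\rho$ on $F$, where $P\in S_{q-r-2}$ depends linearly on $\eta$. Put
\[
\Phi(\eta)=P\,(\diver\rho)\,\sigma|_F.
\]
This is a regular $2$-form on $F$. It lies in the $\zeta^q$-eigenspace, as $(q-r-2)+(r-1)+3=q$. The linear map $\Phi$ is injective, since a nonzero homogeneous polynomial does not vanish identically on $F$.

It remains to see that $\Phi(\eta)$ is logarithmic along $D$ for $\eta\neq0$. By \eqref{eq; onF} we have $0=\dd\eta=\dd P\wedge\omega_\rho+\Phi(\eta)$ on $F$, that is,
\[
\Phi(\eta)=\eta\wedge\frac{\dd P}{P}.
\]
Near a general point of a component $\{w=0\}$ of $D$, the rational function $P|_F$ on $Y$ is a unit times an integer power of $w$. So both factors are logarithmic there, and so is their product. Hence $\Phi(\eta)$ has at most a simple pole along each component of $D$, which means that $\Phi(\eta)\in H^{2,0}_q$.
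\end{proof}

When $\diver\rho=0$, the solutions of $\diver(P\rho)=0$ form a ring. We will apply the following observation to the degrees of its homogeneous elements.

\begin{lemm}
\label{lemm; semigroup}
Let $r\geq1$, and let $\Gamma\subset\ZZ_{\geq0}$ be closed under addition and contain $0$, $L-1$ and $L$ for some integer $L$. Then there is $q\in\Gamma$ with $r\leq q<r+L$ and $q-r-2\notin\Gamma$.
\end{lemm}

\begin{proof}
Let $a$ be the largest element of $\Gamma$ smaller than $r$, and put $e=r+2-a\geq3$. As $e$ cannot divide both $L-1$ and $L$, there is a least $b\in\Gamma$ not divisible by $e$, and $0<b\leq L$. Take $q=a+b\in\Gamma$. Then $q<r+L$, and $q\geq r$ by the maximality of $a$. Finally, $q-r-2=b-e$ is not in $\Gamma$ by the minimality of $b$.
\end{proof}

\section{The Proof of Theorem~\ref{theo; main}}
\label{sec; proof}

If $r=0$, then $f\in\CC[x,y]$ in suitable coordinates. The ideal $J_f=(f_x,f_y)$ is then a complete intersection of codimension two, hence saturated, and $\nu(C)=0<1+b_2(U)=\chi(U)+b_1(U)$. If $2r\geq d$, take $q=\lfloor d/2\rfloor$. Both $q-2$ and $d-q-2$ are smaller than $r$, so \eqref{eq; middle} and \eqref{eq; coarse} give $\nu(C)\leq\chi(U)$.

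Assume from now on that $0<2r<d$. By Proposition~\ref{prop; plateau}, the bounds \eqref{eq; fine} and \eqref{eq; coarse} apply to $\nu(C)=n_q$ for every $q\in[r,d-r]$.

\smallskip
\noindent\emph{Case 1: $\diver\rho\neq0$.} Take $q=d-r$. Then $h^{1,0}_{d-q}\leq\dim K_{r-2}(f)=0$, and $h^{1,0}_q\leq h^{2,0}_q$ by Lemma~\ref{lemm; absorb}. So \eqref{eq; fine} gives $\nu(C)\leq\chi(U)$.

\smallskip
\noindent\emph{Case 2: $\diver\rho=0$.} Let $\Gamma$ be the set of degrees of the nonzero homogeneous polynomials $P$ with $\rho(P)=0$. It contains $0$ and is closed under addition. Since $\diver(P\rho)=\rho(P)$, Proposition~\ref{prop; plateau} gives
\begin{equation}
\label{eq; K}
K_{q-2}(f)=\{P\rho\mid P\in S_{q-r-2},\ \rho(P)=0\}\qquad(r\leq q\leq d-r).
\end{equation}
This space vanishes unless $q-r-2\in\Gamma$. As in \cite{Zha26}, we put $L=d-2r-2$ and first try $q=r$ and $q=r+1$. If $L\notin\Gamma$ or $L-1\notin\Gamma$, respectively, then both spaces in \eqref{eq; coarse} vanish, and $\nu(C)\leq\chi(U)$.

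Otherwise Lemma~\ref{lemm; semigroup} provides $q\in\Gamma\cap[r,d-r]$ with $K_{q-2}(f)=0$. Choose a nonzero $G\in S_q$ with $\rho(G)=0$. By \eqref{eq; K} for $d-q$, multiplication by $G$ embeds $K_{d-q-2}(f)$ into $K_{d-2}(f)$. Now \eqref{eq; coarse} and Lemma~\ref{lemm; b1} give
\[
\nu(C)\leq\chi(U)+\dim K_{d-2}(f)\leq\chi(U)+b_1(U).
\]
This proves \eqref{eq; main} in all cases.

\smallskip
Finally let $C$ be irreducible. Then $H_1(U,\ZZ)=\ZZ/d\ZZ$ by \cite[Chapter~4, \S1]{Dim92}, so $b_1(U)=0$. Topologically, $C$ arises from a closed surface of genus $g$ by identifying $b_p$ points for each $p\in\Sing C$. Hence $\chi(U)=3-\chi(C)=1+2g+\sum_p(b_p-1)$, and \eqref{eq; Zhang} follows. \qed

\end{document}
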